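\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label=(\alph*)}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cat}{\mathcal}
\newcommand{\type}{\mathsf}
\newcommand{\stab}[1]{\underline{\mathcal{#1}}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\indec}{indec}
\DeclareMathOperator{\fpmod}{mod}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
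\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A Gabriel theorem]{A Gabriel theorem for weakly $2$-Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cluster categories of Dynkin type, Igusa--Todorov's discrete cluster categories, and Çanakçı--Kalck--Pressland's extriangulated categories for completed infinity-gons have two properties in common: the vanishing of extension groups is symmetric, and every indecomposable object is rigid.

In this paper, we classify the Hom-finite and Ext-finite Krull--Schmidt extriangulated categories with these two properties, over an algebraically closed field, at the level of their stable categories. Each connected component is either a cluster category of Dynkin type, or a category of arcs in a disc with at most one puncture, whose marked points form an arbitrary cyclically ordered set. We do not assume a Serre duality, a cluster-tilting subcategory, enough projectives or an enhancement.
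\end{abstract}
\maketitle

\section{Introduction}

Çanakçı, Kalck and Pressland \cite{CKP} equipped Paquette--Yıldırım's category of a completed infinity-gon \cite{PY} with an extriangulated structure in which two arcs have a non-split extension exactly when they cross. This added to a long list of categories in which extensions are crossings. The list begins with the cluster categories of Dynkin type \cite{BMRRT,CCS,Sch}, and continues in infinite rank with work of Holm--Jørgensen \cite{HJ}, Igusa--Todorov \cite{IT}, Liu--Paquette \cite{LP} and Šťovíček--van Roosmalen \cite{SvR}; see also \cite{MRZ} for type $\type{D}$. The constructions differ, but in infinite rank they always lead to a disc with at most one puncture. It is natural to ask whether anything else can happen.

In this paper, we show that it cannot. Any notion of crossing between simple arcs is symmetric and irreflexive, so we call an extriangulated category $\cat{E}$ a \emph{crossing category} if the relation $\EE(X,Y)\ne0$ on its indecomposable objects has these two properties. In the language of \cite{CKP}, this says that $\cat{E}$ is weakly $2$-Calabi--Yau and its indecomposable objects are rigid, which are the hypotheses isolated in \cite[Prop.~3.4]{CKP}. All categories are Krull--Schmidt, with finite-dimensional morphism and extension spaces over an algebraically closed field. We describe $\cat{E}$ through its stable category $\stab{E}$, the quotient by the morphisms acting as zero on extensions. If $\cat{E}$ is triangulated, then $\stab{E}=\cat{E}$.

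\begin{introthm}[Theorems~\ref{t:arcs}, \ref{t:unique} and \ref{t:exist}]
\label{i:class}
Let $\cat{E}$ be a connected crossing category.
\begin{enumerate}
\item If $\stab{E}$ has finitely many indecomposable objects, then it is linearly equivalent to the cluster category of a Dynkin quiver, compatibly with the dimensions of extension spaces.
\item Otherwise, there is an infinite cyclically ordered set $Z$ and a bijection from $\indec\stab{E}$ to the set of arcs of $Z$, of type $\type{A}$ or of type $\type{D}$, under which $\dim\EE$ is the crossing number. The type and $Z$ determine $\stab{E}$ up to linear equivalence, and both types occur for every $Z$.
\end{enumerate}
\end{introthm}

This may be read as a version of Gabriel's theorem, or of Fomin--Zelevinsky's finite type classification \cite{FZ}, in which neither a quiver nor a cluster is given and the rank is arbitrary. It also accounts for the appearance of extriangulated categories in \cite{CKP}: marked accumulation points are impossible in a triangulated crossing category.

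\begin{introthm}[Proposition~\ref{p:frob}, Corollary~\ref{c:tri}]
In case \textup{(b)} of Theorem~\ref{i:class}, the category $\cat{E}$ is Frobenius if and only if every point of $Z$ has a successor and a predecessor. These are precisely the cyclic orders arising from triangulated categories.
\end{introthm}

Earlier recognition theorems start from some finiteness or generation hypothesis. Xiao--Zhu \cite{XZ}, Amiot \cite{Ami} and Burban--Iyama--Keller--Reiten \cite[\S8]{BIKR} study triangulated categories which are finite or locally finite. Keller--Reiten \cite{KR} assume an enhancement and an acyclic cluster-tilting object, and Šťovíček--van Roosmalen \cite{SvR} assume a directed cluster-tilting subcategory. The last two authors approximate their categories by Iyama--Yoshino reductions \cite{IY} of finite rank, and we borrow this strategy. The main difficulty for us is that there is no cluster-tilting subcategory to reduce, and no evident reason why finitely many objects should generate anything of finite rank. The key result is that they do.

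\begin{introthm}[Theorem~\ref{t:local}]
\label{i:local}
Any finite set of objects in a crossing category lies in an extension-closed Frobenius subcategory whose stable category is linearly equivalent to a product of cluster categories of Dynkin type.
\end{introthm}

In Section~\ref{s:exchange} we construct exchange conflations, with some control over their middle terms. In Section~\ref{s:seeds} we use these to build Frobenius subcategories by unfreezing one object at a time, and show that they have Dynkin type. Each step may create new frozen objects, and in Section~\ref{s:local} we prove Theorem~\ref{i:local} by showing that the process can nonetheless be made to stop. Finally, in Section~\ref{s:class}, we assemble the resulting polygons into a cyclic order.

\section{Exchange conflations}
\label{s:exchange}

Fix an algebraically closed field $\KK$. Our extriangulated categories \cite{NP} are essentially small, $\KK$-linear and Krull--Schmidt, with $\Hom(X,Y)$ and $\EE(X,Y)$ finite-dimensional. Subcategories are full, and closed under sums and summands. A conflation $X\infl Y\defl Z$ with class $\delta\in\EE(Z,X)$ induces exact sequences
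\begin{gather*}
(W,X)\to(W,Y)\to(W,Z)\xrightarrow{g\mapsto g^*\delta}\EE(W,X)\to\EE(W,Y)\to\EE(W,Z),\\
(Z,W)\to(Y,W)\to(X,W)\xrightarrow{f\mapsto f_*\delta}\EE(Z,W)\to\EE(Y,W)\to\EE(X,W),
\end{gather*}
where $(-,-)=\Hom(-,-)$ \cite[Cor.~3.12]{NP}. We use these without further comment.

\begin{defn}
An extriangulated category $\cat{E}$ is a \emph{crossing category} if
\begin{enumerate}
\item $\EE(X,Y)=0$ implies $\EE(Y,X)=0$, and
\item every indecomposable object $X$ is \emph{rigid}, i.e.\ $\EE(X,X)=0$.
\end{enumerate}
We say that $X$ and $Y$ are \emph{compatible} if $\EE(X,Y)=0$, and that they \emph{cross} otherwise. We call $\cat{E}$ \emph{connected} if its non-projective indecomposable objects form a non-empty connected graph under the crossing relation.
\end{defn}

Thus an object is projective, or equivalently injective, if and only if it crosses nothing. Opposites and extension-closed subcategories of crossing categories are crossing categories.

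Following \cite{INP}, the \emph{stable category} $\stab{E}$ is the quotient of $\cat{E}$ by the ideal of morphisms $f$ with $\EE(f,-)=0$. We identify $\indec\stab{E}$ with the set of isomorphism classes of non-projective indecomposable objects of $\cat{E}$. If $\cat{E}$ is Frobenius, then $\stab{E}$ is the usual stable category. It is then triangulated, with $\Hom_{\stab{E}}(X,\Sigma Y)=\EE(X,Y)$ \cite[\S7]{NP}.

From now on, $\cat{E}$ is a crossing category. If $T$ is rigid, then $\EE(T,X)$ is a right $\End(T)$-module. Generators of a submodule $L$ define a conflation
\begin{equation}
\label{eq:quot}
X\infl X'\defl T'\qquad\text{with $T'\in\add T$ and $\EE(T,X')=\EE(T,X)/L$.}
\end{equation}
We call it \emph{universal} if $L=\EE(T,X)$. The next lemma is a form of Bongartz completion \cite{Bon}.

\begin{lem}
\label{l:bongartz}
Given finitely many indecomposable objects, there is a basic rigid object $R$ such that each of them, say $X$, admits conflations $X\infl R^0\defl R^1$ and $R_1\infl R_0\defl X$ with $R^i,R_i\in\add R$.
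\end{lem}
\begin{proof}
Let $T$ be rigid and $X\infl E\defl T'$ universal, so that $E$ is compatible with $T$. Since $X$ is rigid, both maps $\EE(E,E)\to\EE(X,E)\to\EE(X,T')$ are injective. Their composition factors over $\EE(E,T')=0$, so $T\oplus E$ is rigid. Starting from $T=0$, apply this construction and its dual to each object in turn.
\end{proof}

The following lemma is our substitute for Serre duality.

\begin{lem}
\label{l:exchange}
Let $M$ and $N$ be indecomposable with $\dim\EE(M,N)=1$. Then $\dim\EE(N,M)=1$, and the non-split conflations
\begin{equation}
\label{eq:exchange}
M\infl B\defl N,\qquad N\infl B'\defl M
\end{equation}
have the following properties.
\begin{enumerate}
\item The objects $B\oplus B'\oplus M$ and $B\oplus B'\oplus N$ are rigid.
\item\label{l:exchange-U} If $U\not\cong M$ is indecomposable and compatible with $B\oplus B'\oplus M$, then it is compatible with $N$. In particular, all morphisms $M\to U$ factor over $M\infl B$, and all morphisms $U\to M$ factor over $B'\defl M$.
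\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi'$ span $\EE(M,N)$, and realise it by $N\infl B'\defl M$. Since $M$ and $N$ are rigid, and both $\End(M)$ and $\End(N)$ surject onto $\EE(M,N)$, the object $B'$ is compatible with $M$ and $N$. We first prove the following claim.
\begin{equation}
\label{eq:claim}
\parbox{0.8\textwidth}{If $U$ is compatible with $B'\oplus M$ and $0\ne\eta\in\EE(N,U)$, then each element of $\EE(N,M)$ is $g_*\eta$ for some $g\colon U\to M$.}
\end{equation}
Realise $\eta$ by $U\infl C\defl N$, with deflation $p$. Then $\EE(B',C)=0$, so each element of $\EE(M,C)$ is $f_*\xi'$ for some $f\colon N\to C$. As $p$ does not split, $pf$ is nilpotent, and hence $p_*f_*\xi'=0$. But $p_*$ is injective on $\EE(M,C)$ because $\EE(M,U)=0$. Thus $C$ is compatible with $M$, which implies \eqref{eq:claim}.

Now $\EE(N,M)\ne0$, so it has a non-zero element $\xi$ annihilated by the radical of $\End(M)$. By \eqref{eq:claim} with $U=M$, this element spans $\EE(N,M)$. By symmetry, $B$ is also compatible with $M$ and $N$. Since $B$ and $B'$ are extensions of these two objects, (a) follows.

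For (b), suppose that $0\ne\eta\in\EE(N,U)$. Since $\EE(B,U)=0$, we have $\eta=f_*\xi$ for some $f\colon M\to U$, while $\xi=g_*\eta$ by \eqref{eq:claim}. Then $gf$ is not nilpotent, so $U\cong M$, a contradiction.
\end{proof}

\begin{defn}
Let $T$ be a basic rigid object with an indecomposable summand $M$. A \emph{partner} of $M$ in $T$ is an indecomposable object $N$ such that $\EE(T,N)=\EE(M,N)$ is $1$-dimensional. We call \eqref{eq:exchange} the associated \emph{exchange conflations}.
\end{defn}

In this situation $T\oplus B\oplus B'$ is rigid, since the other summands of $T$ are compatible with both $M$ and $N$. We write $\Lambda_T=\End_{\stab{E}}(T)$. This is the quotient of $\End(T)$ by the common annihilator of the modules $\EE(T,X)$.

\begin{prop}
\label{p:modules}
If $T$ is basic and rigid, then every finite-dimensional $\Lambda_T$-module is isomorphic to $\EE(T,X)$ for some $X$. Moreover, $\dim\EE(X,Y)=\dim\EE(Y,X)$ for all $X,Y\in\cat{E}$.
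\end{prop}
\begin{proof}
Let $L$ be a maximal submodule of $\EE(T,X)$. Applying \eqref{eq:quot}, and projecting onto the unique indecomposable summand crossing $T$, we obtain a morphism $u\colon X\to N$ with $\ker\EE(T,u)=L$, where $N$ is a partner of some summand $M$ of $T$. Pulling back $M\infl B\defl N$ along $u$ gives conflations
\[M\infl X'\defl X,\qquad X'\infl X\oplus B\defl N,\]
by the dual of \cite[Prop.~1.20]{LN}. Since $\EE(T,B)=0$ and $\Hom(T,B)\to\Hom(T,N)$ is surjective, the second shows that $\EE(T,X')\cong L$.

By induction, the class of modules $\EE(T,X)$ is closed under submodules. It is also closed under sums and quotients. As $\Lambda_T$ embeds into a finite sum of such modules, the first statement follows.

The first conflation shows that the kernel of $\EE(X,T)\to\EE(X',T)$ lies in $u^*\EE(N,T)$, which has dimension at most $1$ by Lemma~\ref{l:exchange}. Thus $\dim\EE(X,T)\leq\dim\EE(T,X)$, by induction on the right-hand side. Since $T$ may be any indecomposable object, the second statement follows by symmetry.
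\end{proof}

We orient the quiver of an endomorphism algebra so that its arrows represent morphisms in the same direction. Partners are far from unique, and the next lemma lets us choose one adapted to a given arrow.

\begin{lem}
\label{l:partner}
Let $T$ be basic and rigid. Every non-projective indecomposable summand $M$ has a partner in $T$. If the quiver of $\Lambda_T$ has an arrow $M'\to M$, then the partner may be chosen so that $M'$ is a summand of $B'$.
\end{lem}
\begin{proof}
For the first statement, apply Proposition~\ref{p:modules} to the simple module at $M$. For the second, choose $X$ such that $\EE(T,X)$ is uniserial of length two, generated by $\zeta\in\EE(M,X)$, with socle spanned by $a^*\zeta$ for some $a\colon M'\to M$. Realise $a^*\zeta$ by $X\infl X'\defl M'$, with inflation $u$. Then $\EE(T,X')$ is spanned by $u_*\zeta$, so this class belongs to a summand $N$ of $X'$ which is a partner of $M$.

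Let $d\colon B'\defl M$ be the associated deflation. Since $a^*u_*\zeta=0$, we have $a=dc$ for some $c\colon M'\to B'$. Since $u_*d^*\zeta=0$, we have $d^*\zeta=h^*a^*\zeta$ for some $h\colon B'\to M'$. Therefore
\[a^*\zeta=c^*d^*\zeta=(hc)^*a^*\zeta.\]
It follows that $hc$ is not nilpotent, so $c$ is a split monomorphism.
\end{proof}

\begin{cor}
\label{c:bricks}
If $M\in\indec\stab{E}$, then $\End_{\stab{E}}(M)=\KK$. Hence, for $T$ basic and rigid, a path which is non-zero in $\Lambda_T$ visits no vertex twice.
\end{cor}
\begin{proof}
The object $M$ is never a summand of $B'$, since it crosses its partner and $B'$ does not. By Lemma~\ref{l:partner}, the quiver of the local algebra $\Lambda_M$ has no loops.
\end{proof}

\section{Seeds and Frobenius subcategories}
\label{s:seeds}

\begin{defn}
A \emph{seed} in $\cat{E}$ is a pair $(T,P)$ such that $T\oplus P$ is basic and rigid, and each indecomposable summand $M$ of $T$ has a partner $M^*$ in $T\oplus P$ whose exchange conflations have middle terms $B_M,B'_M\in\add(T\oplus P)$. The indecomposable summands of $T$ are \emph{mutable}, and those of $P$ are \emph{frozen}. The \emph{quiver} of the seed is the full subquiver of the quiver of $\End(T\oplus P)$ on the mutable summands.
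\end{defn}

The maps $M\infl B_M$ and $B'_M\defl M$ are left and right almost split in $\add(T\oplus P)$, respectively, and are minimal since $M^*$ is indecomposable and crosses $M$. Thus $B_M$ and $B'_M$ record the arrows out of and into $M$. There are three ways to make new seeds from $(T,P)$.
\begin{enumerate}
\item We may \emph{enlarge} $P$, provided $T\oplus P$ remains basic and rigid. Each $M^*$ is still a partner, by Lemma~\ref{l:exchange}\ref{l:exchange-U}.
\item We may \emph{freeze} a mutable summand, by moving it to $P$.
\item We may \emph{unfreeze} a non-projective frozen summand $M$. To do so, choose a partner by Lemma~\ref{l:partner}, enlarge $P$ by the new summands of $B\oplus B'$, and move $M$ to $T$.
\end{enumerate}
None of these changes the exchange conflations of a summand which is mutable both before and after. In particular, unfreezing embeds the old quiver as a full subquiver of the new one.

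Given a seed, let $\cat{U}$ be the class of indecomposable objects which are compatible with $T\oplus P$ but are not summands of $T$. Let $\cat{F}(T,P)$ be the subcategory of objects compatible with all of $\cat{U}$. It is extension-closed, and contains $T$, $P$, each $M^*$, and the projective objects of $\cat{E}$.

\begin{prop}
\label{p:seed}
The category $\cat{F}=\cat{F}(T,P)$ is Frobenius. The set $\indec\stab{F}$ consists of the mutable summands and the indecomposable objects of $\cat{E}$ which cross $T$ but not $P$. Moreover, $T$ is a cluster-tilting object of $\stab{F}$, and the quiver of $\End_{\stab{F}}(T)$ is that of the seed.
\end{prop}
\begin{proof}
Let $T'\in\add(T\oplus P)$. Taking $M\infl B_M$ on each mutable summand and the identity on each frozen one gives an inflation out of $T'$. By Lemma~\ref{l:exchange}\ref{l:exchange-U}, every morphism from $T'$ to $\cat{U}$ factors over it. Iterating, we obtain an inflation $T'\infl T''\oplus P'$ with the same property, where $T''\in\add T$ and $P'\in\add P$. Its cone therefore lies in $\cat{F}$. After enough iterations the component to $T''$ vanishes, since the radical of $\End(T)$ is nilpotent. The projection onto $T''$ then factors over the cone, so we may split off $T''$. This gives the first of two conflations
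\begin{equation}
\label{eq:envelope}
T'\infl P'\defl C,\qquad C'\infl P''\defl T'
\end{equation}
with $P',P''\in\add P$ and $C,C'\in\cat{F}$, and the second is dual. In particular, all morphisms between $T'$ and $\cat{U}$, in either direction, factor over $\add P$.

Let $X$ be indecomposable and cross $T$ but not $P$. Take a universal conflation $X\infl E\defl T'$ for $T\oplus P$, with deflation $d$. Suppose that $i\colon U\to E$ is the inclusion of an indecomposable summand not in $\add(T\oplus P)$. Then $U\in\cat{U}$, so $di$ factors over $\add P$. Since $\EE(P,X)=0$, we have $di=d\rho$ for some $\rho$ factoring over $\add P$. This $\rho$ is radical, so $i-\rho$ is a split monomorphism, and it factors over $X$. Thus $X\cong U$, which is impossible as $X$ crosses $T$. Hence $E\in\add(T\oplus P)$.

It follows that for $U\in\cat{U}$, every class in $\EE(U,X)$ is a pullback along a morphism $U\to T'$. Such a morphism factors over $\add P$, so the class is zero, and $X\in\cat{F}$. Dually, there is a conflation $T_1\infl T_0\defl X$ with $T_i\in\add(T\oplus P)$.

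An indecomposable object of $\cat{F}$ either lies in $\cat{U}$, and is then projective and injective in $\cat{F}$, or is one of the objects in the statement. The latter are not projective in $\cat{F}$. Composing the conflations just found with \eqref{eq:envelope} shows that they admit inflations into and deflations from $\add P$ in $\cat{F}$. So $\cat{F}$ is Frobenius, and the same conflations show that $T$ is cluster-tilting in $\stab{F}$. Finally, $\End_{\stab{F}}(T)$ is the quotient of $\End(T\oplus P)$ by the morphisms factoring over $\add P$, which identifies its quiver.
\end{proof}

The category $\stab{F}$ is again a crossing category, and we now identify it. For $2$-Calabi--Yau categories, the relationship between arrows and relations used below is due to Keller--Reiten \cite{KR07}, and the mutation rule is due to Buan--Iyama--Reiten--Scott \cite{BIRS}. We give direct arguments, since no duality is available.

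\begin{prop}
\label{p:dynkin}
Let $\cat{S}$ be a triangulated crossing category with a basic cluster-tilting object. Then the quiver of this object is mutation equivalent to a disjoint union $\Delta$ of Dynkin quivers, and $\cat{S}$ is linearly equivalent to the cluster category of $\Delta$. The equivalence commutes with $\Sigma$ on objects, and so preserves $\dim\EE$.
\end{prop}
\begin{proof}
Let $V$ be basic and maximal rigid. By Lemma~\ref{l:partner} and maximality, $(V,0)$ is a seed with $\cat{F}(V,0)=\cat{S}$, so $V$ is cluster-tilting. By Lemma~\ref{l:exchange}\ref{l:exchange-U}, replacing a summand by its partner gives another maximal rigid object.

Put $A=\End(V)$. The functor $H=\Hom(V,-)$ induces an equivalence $\cat{S}/(\Sigma V)\to\fpmod A$ \cite{KZ}. If $X$ is indecomposable and $V_1\to V_0\to X\to\Sigma V_1$ is a triangle with $V_i\in\add V$, then $\Hom(V_0,X)\to\Hom(V_1,X)$ is surjective by rigidity. Thus no indecomposable $A$-module has self-extensions. In particular, the quiver of $A$ has no multiple arrows. It has no loops by Corollary~\ref{c:bricks}.

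The exchange triangles give a projective resolution of the simple module at $M$ beginning with $HB_M\to HB'_M\to HM$. So a minimal relation from $M'$ to $M$ can exist only if there is an arrow $M\to M'$. A $2$-cycle would be a minimal relation from a vertex to itself, by Corollary~\ref{c:bricks}, and so there are none. We also see that if the quiver is acyclic, then $A$ is its path algebra.

We claim that replacing a summand $V_k$ by $V_k^*$ mutates the quiver at $k$. The arrows at $k$ are reversed, because the two middle terms swap roles. To compare the arrows between two other vertices $i$ and $j$, we may freeze the rest and assume by Proposition~\ref{p:seed} that there are just three vertices. A triangle must then be cyclically oriented, since a path algebra of type $\widetilde{\type{A}}_2$ has indecomposable modules with self-extensions. By Corollary~\ref{c:bricks}, we need only consider paths without repeated vertices.

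If no path of length two passes through $k$, then both before and after the exchange, the arrows between $i$ and $j$ record the non-zero morphisms between $V_i$ and $V_j$. So suppose that $i\to k\to j$. If there is no third arrow, then $\Hom(V_i,V_j)\ne0$, which forces an arrow $i\to j$ in the new quiver. Otherwise there is an arrow $j\to i$. It cannot persist in the new quiver, so it factors over $V_k^*\to V_i$, and the path $j\to i\to k$ is zero in $A$. By symmetry so is $i\to k\to j$. Hence $\Hom(V_i,V_j)=0$, and the new quiver has no arrow between $i$ and $j$. This proves the claim.

No quiver in the mutation class has multiple arrows, so by \cite[Thm.~1.8]{FZ} we may assume that $A$ is the path algebra of a disjoint union $\Delta$ of Dynkin quivers. Then $\cat{S}$ has finitely many indecomposable objects, and hence a Serre functor $\Sigma\tau$ \cite[\S1]{Ami}.

Let $X$ be indecomposable. Both $\EE(X,\tau X)$ and $\EE(\Sigma X,X)$ are $1$-dimensional, by Corollary~\ref{c:bricks}. Choose $0\ne\zeta\in\EE(X,\Sigma X)$ and, by Serre duality, $u\colon\Sigma X\to\tau X$ with $u_*\zeta\ne0$. Lemma~\ref{l:exchange} gives a triangle $X\to B\to\tau X\xrightarrow{v}\Sigma X$ with $B$ compatible with $X$. Then $u$ does not factor over $B$, so $vu$ is a non-zero scalar. Thus $\tau X\cong\Sigma X$.

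For a summand $M$ of $V$, the Auslander--Reiten triangle $\Sigma M\to E\to M$ has $HE\cong\operatorname{rad}HM\cong HB'_M$. The multiplicity of $\Sigma M'=\tau M'$ in $E$ is the number of irreducible morphisms $M\to M'$, so $E\cong B'_M\oplus\Sigma B_M$. Furthermore, $H$ takes Auslander--Reiten triangles with end terms outside $\add\Sigma V$ to almost split sequences, and $H\Sigma^2M$ is the injective module at $M$. The Auslander--Reiten quiver of $\cat{S}$ is therefore obtained from that of $A$ by inserting $\Sigma V$ between the injectives and the projectives, exactly as for the cluster category \cite{BMRRT}.

Amiot \cite[\S6]{Ami} shows that a connected finite triangulated category is linearly equivalent to the mesh category of its Auslander--Reiten quiver, provided it has more indecomposable objects than the path algebra of its Dynkin type. This applies to each component of $\cat{S}$ and of the cluster category. The resulting equivalence commutes with $\tau$, and hence with $\Sigma$, on objects.
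\end{proof}

By \cite[Prop.~3.4]{CKP}, the weak cluster-tilting subcategories of $\cat{E}$ correspond to maximal sets of compatible indecomposable objects. The case of a single mutable summand already shows that their mutations behave as in \cite[\S5]{CKP}.

\begin{cor}
Let $\cat{T}\subseteq\cat{E}$ be weak cluster-tilting and $M\in\indec\cat{T}$. Up to isomorphism, at most one indecomposable object $N$ crosses $M$ but no other object of $\indec\cat{T}$. If $N$ exists, then $\dim\EE(M,N)=1$, and the exchange conflations have middle terms in $\cat{T}$.
\end{cor}
\begin{proof}
Work in the subcategory of objects compatible with $\indec\cat{T}\setminus\{M\}$. If $N$ exists, we may unfreeze $M$ to obtain a seed $(M,P)$, and $P\in\cat{T}$ by maximality. Its stable category has type $\type{A}_1$ and contains $N$, so $N\cong M^*$.
\end{proof}

\section{Local finiteness}
\label{s:local}

Our next goal is to show that every object lies in the category of some seed. We begin by recalling the geometric models.

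\begin{defn}
Let $Z$ be a cyclically ordered set, thought of as marked points on the boundary of a disc, and write $(a,b)$ for the open interval from $a$ to $b\ne a$.

An \emph{arc of type $\type{A}$} is a pair $\{a,b\}$ with $(a,b)$ and $(b,a)$ non-empty. Two such arcs have \emph{crossing number} $1$ if their endpoints interleave, and $0$ otherwise.

For type $\type{D}$, we puncture the disc. An \emph{arc of type $\type{D}$} is either a \emph{chord}, cutting off a non-empty interval $(a,b)$ from the puncture, or a \emph{radius}, joining a point of $Z$ to the puncture and carrying one of two \emph{tags}. Two radii have crossing number $1$ if their endpoints and tags both differ, and $0$ otherwise. For other pairs, the crossing number is the minimal number of interior intersections.
\end{defn}

For a finite set $Y$ with $m\geq4$ points, the arcs of $Y$ are the indecomposable objects of the cluster category of type $\type{A}_{m-3}$ \cite{CCS} or $\type{D}_m$ \cite{Sch}, which we denote by $\cat{C}(Y)$. Here $\dim\EE$ is the crossing number, and $\Sigma$ rotates arcs by one step and swaps the tags. The cluster-tilting objects are the triangulations, with their usual quivers \cite{FST}. A chordless cycle of length at least five in such a quiver occurs only in type $\type{D}$, and then consists of all the radii of the triangulation (cf.\ \cite{Vat}).

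In what follows, graph-theoretic terms refer to the underlying graph of a quiver. A \emph{block} is a maximal connected subgraph without a cut vertex.

\begin{lem}
\label{l:blocks}
Along any sequence of unfreezings, the block of the quiver containing a given arrow is eventually constant.
\end{lem}
\begin{proof}
These blocks form an increasing chain of full subquivers, and each is itself the quiver of a seed, by freezing. By Propositions~\ref{p:seed} and \ref{p:dynkin}, a block with $n\geq9$ vertices is the quiver of a triangulation of type $\type{A}$ or $\type{D}$.

An arc which is not a radius, and has arcs of the triangulation on both sides, is a cut vertex. So every arc other than a radius cuts off a single marked point. In type $\type{A}$ this gives $n\leq3$, which is excluded. In type $\type{D}$ it gives $n\leq2r$, where $r$ is the number of radii. Thus $r\geq5$, and the radii form the unique chordless cycle of length at least five. This cycle remains chordless in all later blocks, so $r$ is constant and $n$ is bounded.
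\end{proof}

\begin{thm}
\label{t:local}
Every finite set of objects of $\cat{E}$ lies in $\cat{F}(T,P)$ for some seed $(T,P)$.
\end{thm}
\begin{proof}
We may assume the objects are indecomposable. Take $R$ as in Lemma~\ref{l:bongartz}, and let $\Omega$ be the set of its non-projective indecomposable summands. Starting from the seed $(0,R)$, unfreeze each element of $\Omega$, and call a seed \emph{admissible} if it is obtained from the result by further unfreezings. In an admissible seed, each non-projective frozen summand is \emph{attached} to some mutable $M$, meaning that it is a summand of $B_M\oplus B'_M$. Hence each component of the quiver meets $\Omega$.
\medskip

\textit{Step 1: choice of the seed.}
Call a set of vertices of the quiver \emph{closed} if it contains every simple unoriented path whose ends it contains. The \emph{hull} of an admissible seed is the smallest closed set containing $\Omega$. It can only grow under unfreezing, and we claim that it cannot grow indefinitely.

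Indeed, along a sequence of unfreezings, the partition of $\Omega$ by components is eventually constant. From then on, fix a subgraph $K$ containing $\Omega$ and meeting each component in a connected graph. The union of $K$ with the blocks containing its edges is closed, so it contains the hull, and it is eventually constant by Lemma~\ref{l:blocks}. We may therefore choose an admissible seed $(T,P)$ whose hull $\Gamma$ is not enlarged by any further unfreezings.
\medskip

\textit{Step 2: every composition $R\to P\to R$ vanishes in $\stab{E}$.}
Since $\Gamma$ is closed, all unoriented paths from a mutable summand $M$ to $\Gamma$ first meet $\Gamma$ at the same vertex $r(M)$. Suppose that a non-projective frozen summand $U$ is attached to both $M$ and $M'$. Then $r(M)=r(M')$, since otherwise unfreezing $U$ would create a simple path from $r(M)$ to $r(M')$ through $U$, and so enlarge the hull. We denote this common value by $r(U)$. Thus $r$ is defined on all vertices of the quiver of $\Lambda=\Lambda_{T\oplus P}$.

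We claim that $r$ agrees on the two ends of each arrow of $\Lambda$, unless both ends lie in $\Gamma$. If one end $M$ is mutable, then the other is a summand of $B_M\oplus B'_M$, and this follows from the definition of $r$. So let $U\to U'$ be an arrow between frozen summands. By Lemma~\ref{l:partner}, we may unfreeze $U'$ in such a way that $U$ is attached to it, and then unfreeze $U$. If $r(U)\ne r(U')$, this creates a simple path from $r(U)$ to $r(U')$ through $U$ and $U'$, again enlarging the hull. This proves the claim.

It follows that a path in the quiver of $\Lambda$ which leaves $\Gamma$ can only return at the vertex from which it left. By Corollary~\ref{c:bricks}, every path between vertices of $\Omega$ through a frozen vertex is thus zero in $\Lambda$, as required.
\medskip

\textit{Step 3: each given object $X$ is compatible with $P$.}
Let $\delta$ and $\delta'$ be the classes of $X\infl R^0\defl R^1$ and $R_1\infl R_0\defl X$. Suppose that $0\ne\eta\in\EE(P,X)$. Since $\EE(P,R^0)=0$, we have $\eta=g^*\delta$ for some $g\colon P\to R^1$. By Step 2, $f^*\eta=0$ for all $f\colon R\to P$. Realising $\eta$ by $X\infl X'\defl P$, we find that
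\[\dim\EE(R,X')=\dim\EE(R,X),\qquad\dim\EE(P,X')<\dim\EE(P,X).\]
By the equality and Proposition~\ref{p:modules}, the injection $\EE(X',R)\to\EE(X,R)$ is bijective, so $\delta'$ is pulled back from $X'$. Every class in $\EE(X,P)$ is a pushout of $\delta'$, since $\EE(R_0,P)=0$. Hence $\EE(X',P)\to\EE(X,P)$ is surjective. By Proposition~\ref{p:modules} again, this contradicts the inequality.
\medskip

If $X$ crosses $T$, then $X\in\cat{F}(T,P)$ by Proposition~\ref{p:seed}. Otherwise $\delta=0$, and $X\in\add R\subseteq\cat{F}(T,P)$.
\end{proof}

\begin{rem}
\label{r:homs}
For $X,Y\in\cat{F}=\cat{F}(T,P)$, there is a natural surjection $\Hom_{\stab{E}}(X,Y)\to\Hom_{\stab{F}}(X,Y)$. Its domain is finite-dimensional, and so acts faithfully on $\EE(Y,W)$ for a single object $W$. The surjection is bijective as soon as $W\in\cat{F}$. In particular, there are no morphisms in $\stab{E}$ between different components of the crossing graph. Each component, together with the projectives, spans the extension-closed subcategory of objects compatible with all the other components. So it suffices to classify connected categories.
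\end{rem}

\section{Cyclic orders}
\label{s:class}

Let $\cat{E}$ be connected, and suppose for now that $\indec\stab{E}$ is infinite. A \emph{chart} is a category $\cat{F}=\cat{F}(T,P)$, for a seed with connected quiver on at least nine vertices, together with a linear equivalence $\cat{C}(Y)\to\stab{F}$ of type $\type{A}$ or $\type{D}$. We order charts by inclusion of the sets $\indec\stab{F}\subseteq\indec\stab{E}$.

Every finite subset of $\indec\stab{E}$ lies in $\indec\stab{F}$ for some chart. Indeed, we may enlarge it to a large finite set which is connected under crossing, and apply Theorem~\ref{t:local}. The set then lies in one component of $\stab{F}$, and we freeze the mutable summands in the others. If $\dim\EE\leq1$ on indecomposable objects, then all charts have type $\type{A}$. Otherwise all sufficiently large charts have type $\type{D}$, and we discard the rest. This defines the \emph{type} of $\cat{E}$.

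\begin{lem}
\label{l:charts}
Let $\cat{F}$ and $\cat{F}'$ be charts, with marked points $Y$ and $Y'$. An inclusion $\indec\stab{F}\subseteq\indec\stab{F}'$ is induced by a unique order-preserving injection $Y\to Y'$ and, in type $\type{D}$, a unique bijection of tags.
\end{lem}
\begin{proof}
In type $\type{A}$, let $V$ be the triangulation of $Y$ by all arcs at one marked point. In type $\type{D}$, let it consist of all radii with one tag. Its quiver is a linearly oriented path or an oriented cycle, respectively. The flips of $V$ are partners, so there is a seed $(V,P)$ in which $P$ consists of the remaining summands of their middle terms. This object is projective in $\cat{F}$, and lies in $\cat{F}'$ because $\cat{F}'$ is extension-closed.

Complete the image of $V\oplus P$ in $\stab{F}'$ to a triangulation $V'$ of $Y'$. Enlarging $P$ does not change the exchange conflations, so the quiver of $V$ is a full subquiver of that of $V'$. In type $\type{A}$, it follows that $V$ consists of all arcs at one vertex of a subpolygon of $Y'$, whose sides are boundary segments or arcs of $V'$. In type $\type{D}$, it follows that $V$ is the set of radii of $V'$, and their endpoints span a punctured subpolygon of the same kind. Since the directions of the arrows agree, we obtain an order-preserving injection $Y\to Y'$, and a bijection of tags, inducing the inclusion on $V$.

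Any other $X\in\indec\stab{F}$ crosses $V$ but not $P$. By Proposition~\ref{p:seed} it lies in $\cat{F}(V,P)$, so it is compatible with the other arcs of $V'$, and is therefore an arc of the subpolygon. In either polygon, an arc outside $V$ is determined by its crossing numbers with the arcs of $V$. So the injection induces the inclusion on $X$ as well. Uniqueness holds because each marked point is the common endpoint of two arcs.
\end{proof}

\begin{thm}
\label{t:arcs}
Let $\cat{E}$ be a connected crossing category. If $\indec\stab{E}$ is finite, then $\cat{E}$ is Frobenius, and $\stab{E}$ is linearly equivalent to the cluster category of a Dynkin quiver, compatibly with $\dim\EE$. Otherwise, there is an infinite cyclically ordered set $Z=Z(\cat{E})$ and a bijection from $\indec\stab{E}$ to the arcs of $Z$, of the same type as $\cat{E}$, taking $\dim\EE$ to the crossing number.
\end{thm}
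\begin{proof}
In the finite case, $\cat{E}=\cat{F}(T,P)$ for some seed by Theorem~\ref{t:local}, and we apply Proposition~\ref{p:dynkin}. In the infinite case, the maps in Lemma~\ref{l:charts} form a directed system, by their uniqueness. Let $Z$ be the colimit of the sets $Y$, and identify the tags along the system. Each arc of $Z$ is an arc of some $Y$, and crossing numbers do not depend on $Y$. So the bijections given by the charts glue to the required one.
\end{proof}

In particular, indecomposable objects in any crossing category satisfy $\dim\EE(X,Y)\leq6$, this being the largest coefficient of a root of type $\type{E}_8$. In an infinite component, the bound is $2$.

\begin{thm}
\label{t:unique}
Let $\cat{E}$ and $\cat{E}'$ be connected crossing categories with the same type and the same infinite cyclic order $Z$. Then there is a linear equivalence $\stab{E}\to\stab{E}'$ which is the identity on arcs.
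\end{thm}
\begin{proof}
We first observe that each finite $Y\subseteq Z$ with at least twelve points is the set of marked points of a chart. Take $V$ as in the proof of Lemma~\ref{l:charts}. Inside a larger chart, complete $V$ and the sides of $Y$ to a triangulation, and freeze everything but $V$. By Proposition~\ref{p:seed}, the stable category of the resulting seed contains all arcs of $Y$. By Proposition~\ref{p:dynkin} and counting, it contains no others.

For a finite set $\Phi$ of arcs, let $I_\Phi$ be the set of linear isomorphisms between the full subcategories of $\stab{E}$ and $\stab{E}'$ with object set $\Phi$ which are the identity on objects. By Remark~\ref{r:homs}, both are isomorphic to the corresponding full subcategory of $\cat{C}(Y)$, for $Y$ sufficiently large. Thus $I_\Phi$ is non-empty.

Each $I_\Phi$ is a torsor for a linear algebraic group over $\KK$, and the restriction maps are equivariant for homomorphisms of these groups. Consider the subsets of $I_\Phi$ which are empty or orbits of closed subgroups. They satisfy the descending chain condition, and are stable under intersections, and under images and preimages along the restriction maps. By \cite[Ch.~III, \S7.4, Thm.~1]{Bou}, an inverse system of non-empty sets with such families of subsets has non-empty limit. A point of the limit defines the equivalence.
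\end{proof}

Call $Z$ \emph{discrete} if every point $p$ has a successor $p^+$ and a predecessor $p^-$.

\begin{prop}
\label{p:frob}
A connected crossing category $\cat{E}$ with $\indec\stab{E}$ infinite is Frobenius if and only if $Z(\cat{E})$ is discrete. In this case, $\Sigma$ rotates arcs by one step and swaps the tags.
\end{prop}
\begin{proof}
Let $X$ be an arc. If there is a conflation $X\infl E\defl C$ with $E$ projective, then $C\cong\Sigma X$ in $\stab{F}$ for all large charts. So the rotation of $X$ in $Y$ is independent of $Y$, once $Y$ is large. Together with the dual argument, this shows that if $\cat{E}$ is Frobenius, then the endpoints of each arc have successors and predecessors.

Conversely, let $Z(\cat{E})$ be discrete, and let $X'$ be the rotation of $X$. Then $X'\cong\Sigma X$ in all large charts, so the middle term of the non-split conflation $X\infl E\defl X'$ is projective in each of them. Hence it is projective in $\cat{E}$. As rotation permutes the arcs, $\cat{E}$ is Frobenius.
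\end{proof}

It remains to realise every cyclic order. For this we use the cluster categories of thread quivers from \cite{SvR}.

\begin{thm}
\label{t:exist}
For either type and every infinite cyclically ordered set $Z$, there is a connected crossing category $\cat{E}$ of this type with $Z(\cat{E})\cong Z$. It may be taken to be an extension-closed subcategory of a $2$-Calabi--Yau triangulated category.
\end{thm}
\begin{proof}
Cut $Z$ to obtain a linear order $L_0$, and put $L=L_0+L_0^{\mathrm{op}}$, where $+$ denotes concatenation. Let $\Pi$ be the chain $\NN+(L\times\ZZ)+\NN^{\mathrm{op}}$, with the product ordered lexicographically. In type $\type{D}$, add two incomparable elements above this chain. The category of finitely presented contravariant representations of $\Pi$ is hereditary with a Serre functor $\mathbf{S}$ \cite{BvR}. The orbit category
\[\cat{S}=\mathrm{D}^{\mathrm{b}}(\fpmod\KK\Pi)/\mathbf{S}[-2]\]
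is therefore a Krull--Schmidt $2$-Calabi--Yau triangulated category \cite{Kel}, in which the projectives $P_x$ span a cluster-tilting subcategory equivalent to $\KK\Pi$ \cite[Thm.~1.4]{SvR}.

Its indecomposable objects are the indecomposable modules and the $\Sigma P_x$. For modules $X$ and $Y$, we have $\EE(X,Y)=\Ext^1(X,Y)\oplus\mathrm{D}\Ext^1(Y,X)$ and $\EE(\Sigma P_x,X)=X(x)$. Any finitely many modules are induced from a finite subposet of Dynkin type $\type{A}$ or $\type{D}$, so these spaces may be computed in a cluster category of that type. Thus $\cat{S}$ is a connected crossing category of the required type. Its cyclic order $Z'$ is discrete, by Proposition~\ref{p:frob}.

Consider the pairwise compatible arcs $\Sigma P_x$ for $x\in L\times\{0\}$. In type $\type{A}$, they all cross the sincere projective $W$. In type $\type{D}$, they all cross twice the indecomposable module $W$ obtained from the sum of the two maximal projectives by factoring out a diagonal copy of the simple projective. In either case, they all cut off intervals containing one fixed endpoint of $W$, and so they are nested.

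There is a non-zero morphism between any two of these arcs. Since $\Hom(X,Y)=\EE(X,\Sigma^{-1}Y)$ and $\Sigma$ is a rotation by one step, any two of them share an endpoint. Being nested, they then all share the same endpoint. Their other endpoints form a copy of $L\cong L^{\mathrm{op}}$, and so we may regard $Z$ as a subset of $Z'$.

Let $\cat{E}\subseteq\cat{S}$ be spanned by the arcs whose boundary endpoints lie in $Z$. These are exactly the arcs which are compatible, for each $p\notin Z$, with the arc cutting off $(p^-,p^+)$. So $\cat{E}$ is extension-closed. Its non-projective indecomposable objects are the arcs of $Z$. For finite $Y\subseteq Z$, the triangulation $V$ of $Y$, with the sides of $Y$ frozen, is a seed in both $\cat{E}$ and $\cat{S}$, and has the same stable category in each by Proposition~\ref{p:seed}. Hence $Z(\cat{E})\cong Z$.
\end{proof}

\begin{cor}
\label{c:tri}
Up to linear equivalence, the connected triangulated crossing categories are the cluster categories of Dynkin quivers and, for each infinite discrete cyclic order, one category of type $\type{A}$ and one of type $\type{D}$.
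\end{cor}
\begin{proof}
A triangulated category is Frobenius and equal to its stable category. So each appears in the list, by Theorems~\ref{t:arcs} and \ref{t:unique} and Proposition~\ref{p:frob}. Conversely, if $Z$ is discrete, then the category from Theorem~\ref{t:exist} is Frobenius, and its stable category is triangulated with the same charts.
\end{proof}

\begin{rem}
Our equivalences are linear and preserve the dimensions of extension spaces. We make no claim about uniqueness of the triangulated or extriangulated structure. In particular, Theorems~\ref{t:arcs}, \ref{t:unique} and \ref{t:exist} provide each connected crossing category with a model having a functorial duality $\EE(X,Y)\cong\mathrm{D}\EE(Y,X)$, but they do not transport this duality back.

For the completed infinity-gons, where such a duality was predicted in \cite[Rem.~3.25]{CKP}, it can be seen directly. In the notation of that paper, $\EE_{\cat{D}^\perp}(X,Y)$ is the space of morphisms $X\to\Sigma Y$ in $\cat{C}_{2n}$ factoring over $\cat{D}^\perp$, modulo those which also factor over $\cat{D}$. There are no morphisms between $\cat{D}$ and $\cat{D}^\perp$ in either direction, so the Serre pairing of $\cat{C}_{2n}$ descends to these quotients. It is natural for morphisms of $\cat{C}_{2n}$, and hence for those of its localisation. For crossing arcs, both quotients are $1$-dimensional by \cite[Thm.~3.23]{CKP}, and so coincide with the full morphism spaces in $\cat{C}_{2n}$. The pairing is therefore perfect.
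\end{rem}

\begin{thebibliography}{99}
\bibitem{Ami} C.~Amiot, On the structure of triangulated categories with finitely many indecomposables, \emph{Bull. Soc. Math. France} \textbf{135} (2007).
\bibitem{BvR} C.~F. Berg and A.-C. van Roosmalen, Representations of thread quivers, \emph{Proc. Lond. Math. Soc.} \textbf{108} (2014).
\bibitem{Bon} K.~Bongartz, Tilted algebras, in: \emph{Representations of algebras}, Lecture Notes in Math. 903, Springer, 1981.
\bibitem{Bou} N.~Bourbaki, \emph{Theory of sets}, Hermann, 1968.
\bibitem{BIRS} A.~B. Buan, O.~Iyama, I.~Reiten and J.~Scott, Cluster structures for 2-Calabi--Yau categories and unipotent groups, \emph{Compos. Math.} \textbf{145} (2009).
\bibitem{BMRRT} A.~B. Buan, B.~R. Marsh, M.~Reineke, I.~Reiten and G.~Todorov, Tilting theory and cluster combinatorics, \emph{Adv. Math.} \textbf{204} (2006).
\bibitem{BIKR} I.~Burban, O.~Iyama, B.~Keller and I.~Reiten, Cluster tilting for one-dimensional hypersurface singularities, \emph{Adv. Math.} \textbf{217} (2008).
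\bibitem{CCS} P.~Caldero, F.~Chapoton and R.~Schiffler, Quivers with relations arising from clusters ($A_n$ case), \emph{Trans. Amer. Math. Soc.} \textbf{358} (2006).
\bibitem{CKP} İ.~Çanakçı, M.~Kalck and M.~Pressland, Cluster categories for completed infinity-gons I: Categorifying triangulations, arXiv:2401.08378.
\bibitem{FST} S.~Fomin, M.~Shapiro and D.~Thurston, Cluster algebras and triangulated surfaces I: Cluster complexes, \emph{Acta Math.} \textbf{201} (2008).
\bibitem{FZ} S.~Fomin and A.~Zelevinsky, Cluster algebras II: Finite type classification, \emph{Invent. Math.} \textbf{154} (2003).
\bibitem{HJ} T.~Holm and P.~Jørgensen, On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon, \emph{Math. Z.} \textbf{270} (2012).
\bibitem{IT} K.~Igusa and G.~Todorov, Cluster categories coming from cyclic posets, \emph{Comm. Algebra} \textbf{43} (2015).
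\bibitem{INP} O.~Iyama, H.~Nakaoka and Y.~Palu, Auslander--Reiten theory in extriangulated categories, \emph{Trans. Amer. Math. Soc. Ser. B} \textbf{11} (2024).
\bibitem{IY} O.~Iyama and Y.~Yoshino, Mutation in triangulated categories and rigid Cohen--Macaulay modules, \emph{Invent. Math.} \textbf{172} (2008).
\bibitem{Kel} B.~Keller, On triangulated orbit categories, \emph{Doc. Math.} \textbf{10} (2005).
\bibitem{KR07} B.~Keller and I.~Reiten, Cluster-tilted algebras are Gorenstein and stably Calabi--Yau, \emph{Adv. Math.} \textbf{211} (2007).
\bibitem{KR} B.~Keller and I.~Reiten, Acyclic Calabi--Yau categories, \emph{Compos. Math.} \textbf{144} (2008).
\bibitem{KZ} S.~Koenig and B.~Zhu, From triangulated categories to abelian categories: cluster tilting in a general framework, \emph{Math. Z.} \textbf{258} (2008).
\bibitem{LP} S.~Liu and C.~Paquette, Cluster categories of type $A_\infty^\infty$ and triangulations of the infinite strip, \emph{Math. Z.} \textbf{286} (2017).
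\bibitem{LN} Y.~Liu and H.~Nakaoka, Hearts of twin cotorsion pairs on extriangulated categories, \emph{J. Algebra} \textbf{528} (2019).
\bibitem{MRZ} F.~Mohammadi, J.~D. Rock and F.~Zaffalon, Progress on infinite cluster categories related to triangulations of the (punctured) disk, arXiv:2209.15513.
\bibitem{NP} H.~Nakaoka and Y.~Palu, Extriangulated categories, Hovey twin cotorsion pairs and model structures, \emph{Cah. Topol. Géom. Différ. Catég.} \textbf{60} (2019).
\bibitem{PY} C.~Paquette and E.~Yıldırım, Completions of discrete cluster categories of type $\mathbb{A}$, \emph{Trans. London Math. Soc.} \textbf{8} (2021).
\bibitem{Sch} R.~Schiffler, A geometric model for cluster categories of type $D_n$, \emph{J. Algebraic Combin.} \textbf{27} (2008).
\bibitem{SvR} J.~Šťovíček and A.-C. van Roosmalen, 2-Calabi--Yau categories with a directed cluster-tilting subcategory, arXiv:1611.03836.
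\bibitem{Vat} D.~F. Vatne, The mutation class of $D_n$ quivers, \emph{Comm. Algebra} \textbf{38} (2010).
\bibitem{XZ} J.~Xiao and B.~Zhu, Locally finite triangulated categories, \emph{J. Algebra} \textbf{290} (2005).
\end{thebibliography}

\end{document}
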